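\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EM}[1]{\mathcal{EM}\mathrm{#1}}
\newcommand{\done}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}

\begin{document}

\title[Networking Eudave-Mu\~noz's Seifert surgeries]
{Networking Eudave-Mu\~noz's Seifert surgeries:\\
Seiferters and Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Seifert Surgery Network records how Seifert surgeries on knots are
related by twisting. Deruelle, Eudave-Mu\~noz, Miyazaki and Motegi
showed, by isotopies of tangle diagrams, that the three families
constructed by Eudave-Mu\~noz are connected in this network to surgeries
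on torus knots. We give a short proof which uses no diagram. Each family
is obtained by Dehn filling a single manifold, and changing one filling
slope at a time traces a path in the network.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Seifert surgery} is a pair $(K,\gamma)$ of a knot
$K\subset S^3$ and an integer $\gamma$ for which the surgered manifold
$K(\gamma)$ is a Seifert fiber space, fibers of index zero being
allowed. Integral surgeries on torus knots are the obvious examples.
Others come from the Montesinos trick \cite{Mon}, which lifts a rational
tangle replacement to a Dehn surgery in the two--fold branched cover. In
this way Eudave-Mu\~noz \cite{EM2} built three infinite families, called
$\EM{I}$, $\EM{II}$, $\EM{III}$ in \cite{DEMM}. Deruelle, Miyazaki and
Motegi \cite{DMM1} compare Seifert surgeries by means of the following
notions.

\begin{definition}[seiferter, annular pair]
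A \textit{seiferter} for $(K,\gamma)$ is a trivial knot in $S^3$,
disjoint from $K$, which is a fiber of a Seifert fibration of
$K(\gamma)$. Two seiferters form an \textit{annular pair} if they are
fibers of the same fibration and cobound an annulus in $S^3$.
\end{definition}

Twisting $j$ times along a seiferter means performing
$(-\frac1j)$--surgery on it. A single twist along an annular pair is the
surgery which adds the slope of the annulus to the meridian of one
component and subtracts it from the meridian of the other. Both
operations produce another Seifert surgery in $S^3$, which inherits the
seiferter or the pair \cite[Propositions~2.6 and 2.33]{DMM1}. The
\textit{Seifert Surgery Network} is the graph with Seifert surgeries as
vertices and single twists as edges. (Certain ``irrelevant'' seiferters
and pairs are usually discarded. A twist along one of them either fixes
the vertex or acts as a twist along a seiferter
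\cite[Remark~1.1]{DMM3}, so they do not affect connectivity.)

We give a new proof of the main theorem of \cite{DEMM}. As in that
paper, the trivial knot counts as a torus knot.

\begin{theorem}
\label{connected}
Every member of $\EM{I}$, $\EM{II}$ and $\EM{III}$ is joined by a path
in the Seifert Surgery Network to a Seifert surgery on a torus knot. In
fact the path can be chosen to end on the trivial knot.
\end{theorem}

The proof in \cite{DEMM}, the only one known to us, is pictorial. For
the first two families it follows arcs through isotopies of tangle
diagrams. It also draws an annulus for $\EM{I}$, exhibits an equivalence
of tangles for $\EM{II}$, and manipulates surgery diagrams for
$\EM{III}$. We use only Eudave-Mu\~noz's list of parameters and surgered
manifolds. One lemma on Dehn fillings recognizes all the fibers we need,
the annulus comes from \cite{CGLS}, and each family then takes a few
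lines of arithmetic. The price is an appeal to the standard theorems
listed at the end of Section~\ref{section:covering}.

Several ideas are borrowed. The use of \cite{GL} to show that a fiber is
unknotted is from \cite{DEMM}, and our paths largely retrace the ones
found there. The use of the Euclidean algorithm for $\EM{III}$ goes back
to \cite[Claim~6.10]{DMM1}. Lemma~\ref{recognition} is a relative of a
theorem of Baker and Motegi \cite[Theorem~1.12]{BM}, by which a twisting
circle producing ten Seifert surgeries is a fiber or a cable of a fiber.
We allow further boundary tori, and rule out the cable by comparing
Seifert invariants.

Section~\ref{section:covering} describes the families as Dehn fillings.
Section~\ref{section:seiferters} finds the seiferters for all of them at
once. Section~\ref{section:paths} proves Theorem~\ref{connected}.

\section{Tangles, branched coverings and Dehn fillings}
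\label{section:covering}

All $3$--manifolds are compact, connected and orientable. We write
$\Delta$ for the distance between slopes. We identify a rational tangle
with its fraction in $\mathbb{Q}\cup\{\infty\}$, and put
\[
[a_1,\dots,a_k]=a_k+\frac{1}{[a_1,\dots,a_{k-1}]},\qquad [a_1]=a_1 .
\]
For $F=S^2$ or $\mathbb{R}P^2$, let $F(x_1,\dots,x_k)$ be the Seifert
fiber space over $F$ with Seifert invariants $x_i$. The index of the
$i$th fiber is the denominator of $x_i$.

Each family comes from one tangle with two or three \textit{boxes}, into
which rational tangles $A,B$ or $A,B,C$ are inserted. Delete the boxes,
and let $X$ be the two--fold cover of what remains, branched along the
strings. It has one boundary torus over the outer sphere and one,
denoted $T_A$, $T_B$ or $T_C$, over each box. Attaching a rational
tangle lifts to a Dehn filling of $X$ whose slope, in a suitable basis,
is the fraction of the tangle \cite{Mon}. We label slopes by these
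fractions.

Fill only the outer torus, and put
\[
Y=X(\infty),\qquad Z_s=X(s)\quad (s\in\mathbb{Z}).
\]
Call a tuple $r=(A,B)$ or $(A,B,C)$ \textit{admissible} if
$Y(r)\cong S^3$. The core of the outer solid torus is then the
\textit{covering knot} $K_r\subset S^3$. Since $\Delta(s,\infty)=1$, the
slope $s$ defines an integral surgery $v_s(r)$ on $K_r$, and its result
is $Z_s(r)$. The cores of the other solid tori will be called the
\textit{cores of the boxes}. An entry $*$ in a tuple marks a torus left
unfilled.

The families $\EM{I}$, $\EM{II}$, $\EM{III}$ consist of the surgeries
$v_s(r)$ for the admissible tuples $r$ and the slopes $s$ in the
following list.

\begin{proposition}[Eudave-Mu\~noz \cite{EM2}]
\label{list}
Let $l,m,n,p$ be integers with $np=0$.
\begin{enumerate}
\item[(I)] For the tangle $T(A,B)$, the pair $r$ given by
\[
A=[n,-3,-l,2,1]=\tfrac{9ln-3l+1}{6ln-2l-n+1},\qquad
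B=[p,-3,l]=\tfrac{3lp-l-p}{3p-1}
\]
is admissible, and
\[
Z_0(r)\cong\mathbb{R}P^2\bigl(\tfrac{-1}{A},\tfrac{-1}{B}\bigr),\qquad
Z_1(r)\cong S^2\bigl(\tfrac{-1}{3},\tfrac{-1}{A-3},\tfrac{B}{B+1}\bigr).
\]

\item[(II)] For the tangle $\mathcal{B}(A,B,C)$, the triple $r$ given by
\begin{gather*}
A=l,\qquad B=[p,-2,m,-l]=-l+\tfrac{2p-1}{2mp-m-p},\\
C=[-n,2,m-1,2,0]=\tfrac{2mn-m-n+1}{4mn-2m+1}
\end{gather*}
is admissible, and
\[
Z_0(r)\cong S^2\bigl(\tfrac{-1}{A-1},\tfrac{-1}{B-1},\tfrac{-1}{C}\bigr),
\qquad
Z_1(r)\cong S^2\bigl(\tfrac{-1}{A+1},\tfrac{-1}{B+1},\tfrac{-1}{C-1}\bigr).
\]

\item[(III)] For the tangle $Q(A,B,C)$, exclude the values
$\infty,0,1,2$ of $A$ and $B$ and the values
$\infty,0,\pm1,-\frac12,2$ of $C$. For every remaining triple $r$,
\[
Z_{-1}(r)\cong
S^2\bigl(\tfrac{-1}{A-2},\tfrac{-1}{B-2},\tfrac{-1}{C+1}\bigr).
\]
Such a triple is admissible if one of $\frac1A,\frac1B,\frac1C$ is an
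integer $k$ and the other two, $x$ and $y$, satisfy
\begin{equation}
\label{farey}
\Delta(x,\,-y-k)=1 .
\end{equation}
\end{enumerate}
\end{proposition}

These are Lemmas~4.1, 5.1, 6.1, 6.2 and Propositions~4.5, 5.4 of
\cite{EM2}, with the corrections to (II) made in \cite[Section~3]{EMM}.
We have taken them from the restatements in \cite{EMM} and
\cite[Section~4]{DEMM}, and rewritten the Seifert invariants in terms of
$A,B,C$. They say what the surgeries are, but not which curves become
fibers. From now on $s$ is one of the slopes listed for the family at
hand.

We use four standard results. In these and in Lemma~\ref{recognition},
Seifert fibrations have no fiber of index zero.

\begin{itemize}
\item[(S)] \cite{Hat}, \cite[Chapter~VI]{Ja}. Suppose that the base
orbifold of a Seifert fiber space has negative Euler characteristic.
Then the space is irreducible, its fibration is unique up to
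homeomorphism, and disjoint incompressible tori in it can be isotoped to
be vertical. A Seifert fiber space with nonempty boundary, other than
the solid torus, has incompressible boundary. Its fibration is unique up
to isotopy unless it is $T^2\times I$ or the twisted $I$--bundle over
the Klein bottle, where all fibers have index at most $2$.

\item[(T)] \cite{Ja,Th}. The torus decomposition cuts an irreducible
manifold bounded by tori into Seifert fibered and hyperbolic pieces. All
but finitely many fillings of one boundary torus of a hyperbolic piece
are hyperbolic.

\item[(GL)] \cite{GL}. A knot in $S^3$ with a nontrivial surgery
yielding $S^3$ is trivial.

\item[(C)] \cite[Theorems~2.0.1 and 2.4.4]{CGLS}. Let an irreducible
manifold be bounded by two tori $T,T'$, with $T$ incompressible. If $T$
compresses after each of two fillings of $T'$ at distance at least $2$,
then the manifold is $T^2\times I$ or a \textit{cable space}, i.e.\ a
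Seifert fiber space over the annulus with exactly one exceptional fiber.
\end{itemize}

Note that a filling of one boundary torus of a cable space is a solid
torus exactly when its slope is at distance $1$ from the fiber.

\section{Seiferters and Dehn fillings}
\label{section:seiferters}

We first show that the list of manifolds forces the cores of the boxes
to be fibers.

\begin{definition}[progression]
A \textit{progression} on a torus is a sequence of distinct slopes given
by primitive homology classes $\sigma_n=\sigma_0+n\lambda$
$(n\in\mathbb{Z})$. Its \textit{gap} is the constant
$\Delta(\sigma_n,\sigma_{n+1})$.
\end{definition}

For example, varying the first entry of a continued fraction gives a
progression of gap $1$. So do the slopes at distance $1$ from a given
slope.

\begin{lemma}
\label{recognition}
Let $W$ be a Seifert fiber space whose base orbifold has negative Euler
characteristic. Let $(\tau_n)$ be a progression of gap $1$ on a
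component of $\partial W$, whose distance from the fiber is unbounded.
Let $E$ be a manifold bounded by tori, with a progression $(\sigma_n)$
on one of them. Suppose that for infinitely many $n$ there is a
homeomorphism $h_n\colon E(\sigma_n)\to W(\tau_n)$.

Then there is a homeomorphism $E\to W$ which takes $\sigma_n$ to
$\tau_n$ for every $n$, and acts on the slopes of the other boundary
tori as one of the $h_n$ does.
\end{lemma}

\textsc{Proof.}
Consider those $n$ for which $h_n$ exists and $|n|$ is large, and give
$E(\sigma_n)$ the fibration of $W(\tau_n)$. Its base orbifold has
negative Euler characteristic. One of its fibers has index tending to
infinity, while the other indices are constant. Hence $E$ is
irreducible. Indeed, a reducing sphere would bound in $E(\sigma_n)$ a
ball containing the filling torus, so that $E(\sigma_n)$ would not
depend on $n$.

We use induction on the number of pieces in the torus decomposition of
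$E$. Let $P$ be the piece which is being filled. By (T), either
$P(\sigma_n)$ is hyperbolic, or $P$ has a Seifert fibration and it
extends to $P(\sigma_n)$.

Suppose that $P(\sigma_n)$ is a solid torus for infinitely many of our
$n$. Then $P\neq E$, and $P$ is a cable space. Let $f$ be its fiber and
$q\ge2$ the index of its exceptional fiber. Since
$\Delta(\sigma_n,f)=1$, we have $\sigma_n=\sigma_0+ngf$, where $|g|$ is
the gap. The meridian of $P(\sigma_n)$ is therefore
$\sigma'_n=\sigma'_0\pm ngqf$, where $\Delta(\sigma'_0,f)=q$. This is a
progression of gap $|g|q^2>1$ on the boundary of $E'=\overline{E-P}$,
and $E'(\sigma'_n)=E(\sigma_n)$. By induction a homeomorphism takes
$(\sigma'_n)$ to $(\tau_n)$, which has gap $1$. This is a contradiction.

So we may assume that $P(\sigma_n)$ has incompressible or empty
boundary. The decomposing tori of $E$ then remain incompressible in
$E(\sigma_n)$, and we may take them to be vertical. In particular
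$P(\sigma_n)$ is not hyperbolic, so $P$ is Seifert fibered. The other
pieces do not depend on $n$, so by (S) the fiber of large index lies in
$P(\sigma_n)$. If $P\ne E$, it follows from (S) that $P(\sigma_n)$ has
only one fibration up to isotopy, and hence the fibration of $P$ extends
over $E$. Thus in any case $E$ is Seifert fibered.

Extend this fibration to $E(\sigma_n)$. By (S) we may take $h_n$ to
preserve fibers; when there is boundary, this requires only an isotopy.
Then $h_n$ matches the cores of the two filling tori, since all other
fibers have bounded index. So we may assume that it restricts to a
homeomorphism $E\to W$ taking $\sigma_n$ to $\tau_n$.

Describe slopes on the two filled tori by their Seifert invariants with
respect to fixed sections. Then $h_n$ acts by $x\mapsto\pm x+k_n$ with
$k_n\in\mathbb{Z}$. The invariants of $\sigma_n$ and $\tau_n$ are
fractional linear functions of $n$ with unbounded denominators, so they
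converge, and $k_n$ is bounded. Hence one of these maps occurs for
infinitely many $n$. It takes $\sigma_n$ to $\tau_n$ for those $n$, and
therefore for all $n$.
\done{Lemma~\ref{recognition}}

\begin{proposition}
\label{fibers}
The formulas for $Z_s(r)$ in Proposition~\ref{list} hold for every tuple
$r$. Moreover, the cores of the boxes are fibers of one Seifert
fibration of $Z_s(r)$.
\end{proposition}

\textsc{Proof.}
In the Seifert fiber space given by the formula, remove the solid tori
whose invariants involve $A$, $B$ or $C$, and call the result $W$. Label
the slopes on $\partial W$ by the corresponding values of $A,B,C$. Each
label differs from the Seifert invariant by an element of
$GL_2(\mathbb{Z})$, so gaps can be read from the labels. It suffices to
find a homeomorphism $Z_s\to W$ preserving labels.

We remove the fillings one at a time by Lemma~\ref{recognition}, noting
that a homeomorphism of tori which preserves three labels preserves all
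of them.

In (I), fix $p=0$ and $l\ge5$. The base of $W(*,l)$ is a M\"obius band
with a cone point of order $l$, or a disk with cone points of orders $3$
and $l+1$. Varying $n$ gives $Z_s(*,l)\cong W(*,l)$. Varying $l$ then
gives $Z_s\cong W$.

In (II), put $n=0$ and take $l,m\ge5$. Vary first $p$, then $m$, then
$l$; this removes the fillings $B$, $C$, $A$ in turn. In (III), vary
$A$, $B$, $C$ in turn through the integers $\ge5$.

At each step the base has negative Euler characteristic, the slopes run
through a progression of gap $1$, and the formula shows that the varying
index is unbounded. So the lemma applies.
\done{Proposition~\ref{fibers}}

\begin{remark}
Lemma~\ref{recognition} serves only to avoid diagrams. If the closed
tangle is isotoped into Montesinos form with its boxes kept intact, then
Proposition~\ref{fibers} is immediate. For (II) such pictures are given
in \cite[Figures~7 and 8]{EMM}.
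\end{remark}

By Proposition~\ref{fibers}, $v_s(r)$ is a Seifert surgery for every
admissible $r$. For admissible tuples we write $r\sim r'$ if, for each
$s$, the vertices $v_s(r)$ and $v_s(r')$ are joined by a path in the
network.

\begin{theorem}[seiferters from boxes]
\label{box}
Fix all entries of a tuple but one, and let $V$ be the result of filling
$Y$ along the fixed entries. Suppose that at least two values of the
free entry give admissible tuples. Then the following hold.
\begin{enumerate}
\item $V$ is a solid torus. For each of these tuples $r$, the core of
the free box is a seiferter for $v_s(r)$.
\item Any two of these tuples $r,r'$ satisfy $r\sim r'$.
\item If infinitely many terms of a progression $\sigma_0+n\lambda$ on
$\partial V$ give admissible tuples, then all terms do, and $\lambda$ is
a multiple of the meridian of $V$.
\end{enumerate}
\end{theorem}

\textsc{Proof.}
The core has exterior $V$ in $Y(r)\cong S^3$, and it has a nontrivial
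surgery yielding $S^3$. So it is trivial by (GL), and it is a fiber of
$Z_s(r)$ by Proposition~\ref{fibers}. This proves (1). The surgeries on
a trivial knot which yield $S^3$ are the twists along it, which gives
(2). Their slopes are those at distance $1$ from the meridian $\mu$ of
$V$. If $(\sigma_0+n\lambda)\cdot\mu=\pm1$ for infinitely many $n$, then
$\lambda\cdot\mu=0$, and (3) follows.
\done{Theorem~\ref{box}}

\section{Paths from Seifert surgeries on covering knots}
\label{section:paths}

For each family we show that every admissible tuple $r$ in
Proposition~\ref{list} satisfies $r\sim r_0$, where $r_0$ is as follows.
\[
\begin{array}{lll}
\text{(I)}   & r_0=(1,0),
 & Z_1(r_0)\cong S^2(-\frac13,\frac12,0);\\[3pt]
\text{(II)}  & r_0=(-1,\infty,1),
 & Z_0(r_0)\cong S^2(\frac12,0,-1);\\[3pt]
\text{(III)} & r_0=(\infty,\infty,0),
 & Z_{-1}(r_0)\cong S^2(0,0,-1).
\end{array}
\]
The manifolds on the right come from Proposition~\ref{fibers}. Each has
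at most two exceptional fibers and trivial first homology, so it is
$S^3$. By (GL) the knot $K_{r_0}$ is then trivial, and
Theorem~\ref{connected} follows.

\subsection{The first family $\EM{I}$}

On $T_A$ use the coordinate $x$ defined by $A=1+1/(2+1/x)$; this is a
change of basis. The pairs $(x,B)$ in Proposition~\ref{list}(I) are
\[
\bigl(-l+\tfrac{n}{1-3n},\ l\bigr)\qquad\text{and}\qquad
\bigl(-l,\ l+\tfrac{p}{1-3p}\bigr).
\]
By Theorem~\ref{box} both are equivalent to $(-l,l)$, where both cores
are seiferters. The same theorem shows that $Y(-l,*)$ and $Y(*,l)$ are
solid tori, and that the meridian of $Y(*,l)$ is $x=-l-\frac13$. It
remains to change $l$, and for this we find an annular pair.

Since the meridian of $Y(*,l)$ depends on $l$, the torus $T_A$ is
incompressible in $Y$. Thus the two unknotted cores do not form a split
link, and their exterior $Y$ is irreducible. The meridians for $l=0$ and
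$l=1$ are at distance $9$, not $1$, so $Y\not\cong T^2\times I$. By (C),
$Y$ is a cable space. On each boundary torus its fiber is at distance
$1$ from every integer, and so has slope $\infty$.

Take a vertical annulus in $Y$ joining $T_A$ to $T_B$. In
$Y(-l,l)\cong S^3$ its boundary curves are longitudes of the two cores,
so the cores cobound an annulus. By Proposition~\ref{fibers} they form
an annular pair. A single twist along this pair, in the appropriate
direction, changes the slope $l$ on $T_B$ to $l+1$, and so gives an
admissible pair $(x',l+1)$. Together with Theorem~\ref{box}(2), this
shows
\[
(-l,\,l)\sim(x',\,l+1)\sim(-l-1,\,l+1).
\]
Hence every pair in the family is equivalent to $(x,B)=(0,0)$, which is
$r_0$.
\done{Theorem~\ref{connected} for $\EM{I}$}

\subsection{The second family $\EM{II}$}

Write $r(l,m,n,p)$ for the triple in Proposition~\ref{list}(II). Each
step below changes one entry, so Theorem~\ref{box}(2) applies.

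Since $n$ occurs only in $C$, $p$ occurs only in $B$, and $np=0$, we
have $r(l,m,n,p)\sim r(l,m,0,0)$. Next, $[1,-2,m]=m-1=[0,-2,m-1]$.
Changing first $B$ and then $C$, we therefore get
\[
r(l,m,0,0)\sim r(l,m,0,1)\sim r(l,m-1,0,0).
\]
So we can reach $r(l,0,0,0)=(l,\infty,1)$. Now $l$ occurs only in $A$,
and hence $(l,\infty,1)\sim(-1,\infty,1)=r_0$.
\done{Theorem~\ref{connected} for $\EM{II}$}

\subsection{The third family $\EM{III}$}

Use the coordinates $(u,v,w)=(\frac1A,\frac1B,\frac1C)$. Fix one of them
to be an integer $k$ which is not excluded, and let the other two, $x$
and $y$, range over all solutions of \eqref{farey}. We claim that all
the resulting triples are admissible and equivalent.

When one of $x,y$ is fixed, the other runs through a progression, of
which only finitely many terms are excluded. By
Proposition~\ref{list}(III) and Theorem~\ref{box}(3), every solution in
which $x$ is not excluded is admissible. Applying Theorem~\ref{box}(3)
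again with $y$ fixed, we see that every solution is admissible. Now
represent $x$ and $-y-k$ by the columns of a matrix in
$SL_2(\mathbb{Z})$. By the Euclidean algorithm, any two such matrices
are related by repeatedly adding a multiple of one column to the other.
Each such move changes one entry of the triple, so Theorem~\ref{box}(2)
proves the claim.

Take a triple in the family. If its integer coordinate is $w$, the claim
moves it to $(3,\infty,w)$, which also satisfies \eqref{farey} with
$k=u=3$. So we may assume that the integer coordinate is $u$ or $v$. We
take it to be $u$, the other case being identical. The claim moves the
triple to $(u,0,\infty)$. It also shows that $(k,0,\infty)$ is
admissible for all $k\ge3$. By Theorem~\ref{box}(3) and (2), the triple
$(0,0,\infty)$ is admissible and equivalent to $(u,0,\infty)$. In the
original coordinates this triple is $r_0$.
\done{Theorem~\ref{connected} for $\EM{III}$}

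\end{document}
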